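\documentclass[amsmath,amssymb,aps,prd,10pt,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Magnetic moments of triply-heavy baryons: A next-to-next-to-leading order study in potential NRQCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic moments of the ground-state triply-heavy baryons are derived from weakly coupled QCD through relative order $\alpha_s^2$. The result contains the two-loop moments of the quarks and the complete three-body binding correction, with no diquark approximation and no constituent masses. The dominant part of the binding correction obeys the sum rule $\sum_i m_i\,\delta\mu_i^{(1)}=0$. For $\Omega_{ccc}$ and $\Omega_{bbb}$ the whole binding correction vanishes at this order. For the spin-1/2 states we obtain $\mu_{\Omega_{ccb}^+}=0.573(36)\,\mu_N$ and $\mu_{\Omega_{bbc}^0}=-0.217(22)\,\mu_N$. The estimated truncation errors are about six and three times smaller than the errors of light-cone sum rules. The spin-3/2 and transition moments are also given, and the results are compared with earlier predictions.
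\end{abstract}

\maketitle

\section{Introduction}

A baryon made of three heavy quarks is the three-body counterpart of quarkonium. Its quarks move slowly, and for large masses the state is small enough to be bound by perturbative gluon exchange. Its properties can then be calculated in QCD from the quark masses and the strong coupling. These baryons have not yet been observed, but the discovery of $\Xi_{cc}^{++}$~\cite{LHCb} and estimates of their production rates~\cite{ChenWu} have kept them under study. Their masses have been calculated in lattice QCD, for example in Ref.~\cite{Brown}, and in potential nonrelativistic QCD (pNRQCD)~\cite{BVR,Jia,Llanes,AssiWagman,Assi26}.

The magnetic moments are less well controlled. They have been estimated in potential models~\cite{SB,Patel,Thakkar}, a relativistic three-quark model~\cite{Faessler}, bag models~\cite{Bernotas,Simonis} and an effective mass scheme~\cite{Dhir}. Mutuk and \"Ozdem~\cite{MO} used light-cone sum rules (LCSR) to obtain $\mu_{\Omega_{ccb}^+}=0.61(21)\,\mu_N$ and $\mu_{\Omega_{bbc}^0}=-0.19(6)\,\mu_N$. Their quark-diquark model (QDM) gave $0.581\,\mu_N$ and $-0.227\,\mu_N$. The most recent studies of these states also rely on constituent quark models~\cite{Cakir,Armat,Patel26}. For the equal-flavor baryons there is a covariant Faddeev calculation in the rainbow-ladder truncation~\cite{Yao}, and for $\Omega_{ccc}$ a lattice calculation~\cite{Can}. To our knowledge, the moments have not been calculated in a systematic expansion of QCD beyond the sum of the free quark moments.

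Such an expansion exists for two-body systems. Brambilla, Jia and Vairo~\cite{BJV} derived the magnetic dipole transitions of quarkonium in pNRQCD. Pineda and Segovia~\cite{PS} included the two-loop anomalous moment of the quark and used the cancellation of its leading renormalon against that of the pole mass. In QED, the binding corrections to $g$ factors have long been known~\cite{Faustov,GH,CO,Hegstrom,EM}. We take the method from these works.

In the present paper we calculate the baryon moments at next-to-next-to-leading order (NNLO), that is, through relative order $\alpha_s^2$. The three-body problem brings two difficulties: the wave function is not known in closed form, and the orbital magnetic moment does not annihilate the ground state. We show that the first-order binding correction obeys a sum rule, which reduces it to two elementary expectation values. The orbital moment produces an additional second-order term, which we also evaluate. The main result is Eq.~(\ref{main}).

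Section~\ref{sec2} contains the derivation. Numerical values and a comparison with other approaches follow in Sec.~\ref{sec3}, and Sec.~\ref{sec4} summarizes the results and their limitations. The three-body integrals are worked out in the Appendix.

\section{Methodology}\label{sec2}

We work in the weak-coupling regime $m\gg mv\gg mv^2\gg\Lambda_{\rm QCD}$, where $v\sim\alpha_s$ is the quark velocity and the ratio $m_b/m_c$ is held fixed. Quark $i$ has pole mass $m_i$ and electric charge $e_i$. The baryon is placed in a weak constant magnetic field $\bm B$, with vector potential $\bm A(\bm r)=\frac12\bm B\times\bm r$. The magnetic moment is read off from the spin-dependent part of the energy that is linear in $\bm B$.

\subsection{Magnetic moment of a heavy quark}

Gluons with momenta of order $m_i$ give the quark the moment
\begin{equation}
\mu_i^0=\frac{e_i(1+\kappa_i)}{2m_i}\equiv\frac{e_i}{2\hat m_i}.
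\end{equation}
Let $\bar m$ be the $\overline{\rm MS}$ mass at its own scale, $n_l$ the number of lighter flavors, taken as massless, and $a=\alpha_s^{(n_l+1)}(\bar m)/\pi$. The anomalous moment~\cite{FT,Bernreuther,Grozin} and the mass relation~\cite{Gray} are
\begin{align}
\kappa&=\tfrac23\,a+(8.307-0.463\,n_l)\,a^2+O(a^3),\\
m/\bar m&=1+\tfrac43\,a+(13.443-1.041\,n_l)\,a^2+O(a^3).
\end{align}
Dividing the two series gives
\begin{equation}
\frac1{\hat m}=\frac1{\bar m}\Big[1-\tfrac23\,a-(4.247-0.578\,n_l)\,a^2+O(a^3)\Big].\label{hard}
\end{equation}
The $O(\Lambda_{\rm QCD})$ ambiguity of the pole mass cancels in this combination~\cite{PS}. A diagram in which the external field couples to a closed quark loop needs at least three gluons, by color conservation and Furry's theorem, and does not enter at this order.

\subsection{Three-quark Hamiltonian in a magnetic field}

In a color singlet every quark pair has the color factor $-2/3$. With $\bm r_{ij}=\bm r_i-\bm r_j$, the leading potential and the forces are
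\begin{equation}
V_{ij}=-\frac{\gamma}{r_{ij}},\qquad \gamma=\frac23\alpha_s,\qquad
\bm f_{ij}=-\bm\nabla_iV_{ij}=-\bm f_{ji},\qquad \bm F_i=\sum_{j\ne i}\bm f_{ij}.
\end{equation}

We need all spin-dependent operators linear in $\bm B$ through order $v^2eB/m$. They follow from the NRQCD Lagrangian~\cite{Manohar} with the counting $p\sim1/r\sim mv$, as they do for quarkonium~\cite{BJV}.
\begin{enumerate}
\item At order $1/m$ the only operator is $-\mu_i^0\bm\sigma_i\cdot\bm B$. For constant $\bm B$ it is a generator of heavy-quark spin symmetry, which is exact in the static theory. Soft gluons therefore do not renormalize it.
\item At order $1/m^2$, one-gluon exchange gives operators of size $\alpha_seB/(m^2r)\sim v^2eB/m$. The field enters the quark-gluon vertices of this order only through covariant derivatives. These operators are thus the spin-orbit potentials with $\bm p_i$ replaced by $\bm\pi_i=\bm p_i-e_i\bm A(\bm r_i)$. Loops and three-body spin-orbit forces cost another power of $\alpha_s$.
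\item At order $1/m^3$ only the tree-level one-body operator is large enough. It comes from expanding $(m_i^2+\bm\pi_i^2-e_i\bm\sigma_i\cdot\bm B)^{1/2}$.
\end{enumerate}
Ultrasoft gluons contribute at relative order $\alpha_sv^2$ or higher. The Hamiltonian is therefore
\begin{equation}
H=\sum_i\frac{\bm\pi_i^2}{2m_i}+\sum_{i<j}V_{ij}
-\sum_i\Big(\mu_i^0-\frac{e_i\bm\pi_i^2}{4m_i^3}\Big)\bm\sigma_i\cdot\bm B
-\sum_{i\ne j}\bm\sigma_i\cdot\Big[\bm f_{ij}\times\Big(\frac{\bm\pi_i}{4m_i^2}-\frac{\bm\pi_j}{2m_im_j}\Big)\Big]+H'.\label{H}
\end{equation}
This is the color analog of the atomic Hamiltonian of Ref.~\cite{Hegstrom}. The remainder $H'$ contains the spin-independent corrections and the spin-spin potentials. The latter do not depend on $\bm B$ at this order.

The center-of-mass motion has to be separated in the presence of the field, as in Refs.~\cite{Hegstrom,EM}. Define
\begin{equation}
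M=\sum_im_i,\quad x_i=\frac{m_i}{M},\quad \bm R=\sum_ix_i\bm r_i,\quad \bm\rho_i=\bm r_i-\bm R,\quad
\bm k_i=\bm p_i-x_i\bm P,\quad \bm d=\sum_ie_i\bm\rho_i,
\end{equation}
where $\bm P$ is the total momentum, and let $e_{\rm tot}=\sum_ie_i$. The phase $\chi=\bm A(\bm R)\cdot\bm d$ has the gradient $\bm\nabla_i\chi=(e_i-x_ie_{\rm tot})\bm A(\bm R)-x_i\bm A(\bm d)$. Hence
\begin{equation}
e^{-i\chi}\bm\pi_ie^{i\chi}=\bm k_i+x_i\bm\Pi-\bm A(\bm D_i),\qquad
\bm D_i=e_i\bm\rho_i+x_i\bm d,\qquad \bm\Pi=\bm P-e_{\rm tot}\bm A(\bm R).\label{pi}
\end{equation}
Since $\sum_i\bm k_i=0$, the first two terms of Eq.~(\ref{H}) become
\begin{equation}
\frac{\bm\Pi^2}{2M}+H_0-\bm B\cdot\bm\Lambda-\frac2M\bm\Pi\cdot\bm A(\bm d)+O(B^2),
\end{equation}
with
\begin{equation}
H_0=\sum_i\frac{\bm k_i^2}{2m_i}+\sum_{i<j}V_{ij},\qquad
\bm\Lambda=\sum_i\frac{e_i}{2m_i}\,\bm\rho_i\times\bm k_i .
\end{equation}

All terms containing $\bm\Pi$ can now be dropped. For a neutral baryon at rest $\bm\Pi=0$. For a charged baryon in a low Landau level $\bm\Pi=O(B^{1/2})$, so products of $\bm\Pi$ and $\bm B$ are beyond linear order, and $\bm\Pi^2/2M$ is the spin-independent Landau energy. The relativistic terms linear in $\bm\Pi$ are of size $v^3\Pi$ and odd under internal parity. They contribute first in second order, where they give $v^6\Pi^2/(mv^2)\sim v^4eB/m$.

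\subsection{Binding correction and sum rule}

The ground state $\psi$ of $H_0$, with energy $E$, is positive and nondegenerate. It therefore has $L^P=0^+$ and is symmetric under the exchange of quarks of the same flavor. Brackets denote expectation values in $\psi$. We now show that the Zeeman Hamiltonian on the ground-state spin multiplet is
\begin{equation}
H_Z=-\bm B\cdot\sum_i\mu_i\bm\sigma_i,\qquad \mu_i=\mu_i^0+\delta\mu_i^{(1)}+\delta\mu_i^{(2)},\label{HZ}
\end{equation}
where the superscript is the order of quantum-mechanical perturbation theory. Both corrections are of relative order $v^2$.

For the first-order term, insert Eq.~(\ref{pi}) in the spin-dependent part of Eq.~(\ref{H}). Rotational invariance of $\psi$ gives $\av{\bm f\times\bm A(\bm D)}=\frac13\av{\bm f\cdot\bm D}\bm B$, so that
\begin{equation}
m_i\,\delta\mu_i^{(1)}=-\frac{e_i\av{\bm k_i^2}}{4m_i^2}-\frac{\av{\bm F_i\cdot\bm D_i}}{12m_i}+\sum_{j\ne i}\frac{\av{\bm f_{ij}\cdot\bm D_j}}{6m_j}.\label{raw}
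\end{equation}
We have $i[H_0,\bm k_i]=\bm F_i$ and $i[H_0,\bm\rho_i]=\bm k_i/m_i$. The identity $\av{[H_0,\bm k_i\cdot\bm\rho_i]}=0$ then gives a virial theorem for each quark separately,
\begin{equation}
\av{\bm F_i\cdot\bm\rho_i}=-\av{\bm k_i^2}/m_i.\label{virial}
\end{equation}
Using it together with $\bm D_j/m_j=e_j\bm\rho_j/m_j+\bm d/M$, we obtain
\begin{equation}
m_i\,\delta\mu_i^{(1)}=-\frac{e_i\av{\bm k_i^2}}{6m_i^2}+\frac{\av{\bm F_i\cdot\bm d}}{12M}+\sum_{j\ne i}\frac{e_j}{6m_j}\av{\bm f_{ij}\cdot\bm\rho_j}.\label{first}
\end{equation}

Now sum Eq.~(\ref{first}) over $i$. The second term drops out because $\sum_i\bm F_i=0$. In the third term $\sum_{i\ne j}\bm f_{ij}=-\bm F_j$, and Eq.~(\ref{virial}) shows that it cancels the first term. Thus
\begin{equation}
\sum_im_i\,\delta\mu_i^{(1)}=0.\label{sumrule}
\end{equation}
This sum rule holds for the exact wave function, for all masses and charges, and for any number of constituents.

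In second order, one of the two leading couplings to $\bm B$ is combined with a field-free correction. The coupling $\sum_i\mu_i^0\bm\sigma_i\cdot\bm B$ does not act on the spatial wave function, so it has no matrix elements to excited states of $H_0$. The coupling $\bm B\cdot\bm\Lambda$ leads to states with $L^P=1^+$. No field-free term of $H'$ connects these to $\psi$, because those terms have spatial rank 0 or 2. Only the spin-orbit potential does, and it gives
\begin{equation}
\delta\mu_i^{(2)}=\frac23\,{\rm Re}\av{\bm O_i\cdot\frac1{H_0-E}\,\bm\Lambda},\qquad
\bm O_i=\sum_{j\ne i}\bm f_{ij}\times\Big(\frac{\bm k_i}{4m_i^2}-\frac{\bm k_j}{2m_im_j}\Big).\label{second}
\end{equation}
This term is analogous to the paramagnetic shielding in molecules~\cite{Ramsey}. Any further insertion of a correction costs at least one more power of $\alpha_s$, which completes the derivation of Eq.~(\ref{HZ}).

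Two-body systems provide a check. For them $\bm\Lambda$ is proportional to the total orbital angular momentum $\bm L$, so $\delta\mu_i^{(2)}=0$. With relative momentum $\bm k$, Eq.~(\ref{first}) becomes
\begin{equation}
m_1\delta\mu_1^{(1)}=-\frac{\av{\bm k^2}}6\Big[\frac{e_1}{m_1^2}-\frac{e_2}{m_2^2}+\frac1{2M}\Big(\frac{e_1}{m_1}-\frac{e_2}{m_2}\Big)\Big].\label{two}
\end{equation}
For a hydrogen-like ion with $\epsilon=m_1/m_2$, the relative correction to the electron moment is
\[
-\tfrac13(Z\alpha)^2\big[1-\tfrac32\epsilon+\tfrac32(1+Z)\epsilon^2+\dots\big].
\]
This is the known QED result, including recoil~\cite{Faustov,GH,CO}, and the two-body case of Eq.~(\ref{sumrule}) is implicit in those works. For $m_1=m_2=m$ and $e_2=-e_1$, the relative correction is $-\frac56\av{\bm k^2}/m^2$, which is the quarkonium result of Ref.~\cite{BJV}.

\subsection{Magnetic moments of the baryons}

Consider $\Omega_{QQQ'}$. Quarks 1 and 2 have mass $m$ and charge $e_Q$, and quark 3 has mass $m'$ and charge $e_{Q'}$. Define
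\begin{equation}
U=\av{\frac{\gamma}{r_{13}}},\qquad T=\frac{\av{\bm k_3^2}}{2m'},\qquad g=\frac{e_{Q'}}{m'}-\frac{e_Q}{m}.
\end{equation}
The constraint $\sum_im_i\bm\rho_i=0$ gives $\bm d=m'g\,\bm\rho_3$, so $\av{\bm F_3\cdot\bm d}=-2m'gT$ by Eq.~(\ref{virial}). Writing $\bm\rho_j=\bm\rho_3-\bm r_{3j}$ and using $\bm f_{3j}\cdot\bm r_{3j}=V_{3j}$, we also find $\sum_{j=1,2}\av{\bm f_{3j}\cdot\bm\rho_j}=2U-2T$. Equation~(\ref{first}) now gives $\Delta\equiv m'\delta\mu_3^{(1)}$, and the sum rule fixes the other two quarks. The result is
\begin{equation}
\boxed{\begin{gathered}
\mu_Q=\frac{e_Q}{2\hat m}-\frac{\Delta}{2m}+\delta\mu_1^{(2)},\qquad
\mu_{Q'}=\frac{e_{Q'}}{2\hat m'}+\frac{\Delta}{m'}+\delta\mu_3^{(2)},\\
\Delta=\frac{e_Q}{3m}\,U-\frac13\Big(\frac{e_Q}m+\frac{e_{Q'}}{m'}+\frac{m'g}{2M}\Big)T .
\end{gathered}}\label{main}
\end{equation}
The neglected terms are of relative order $\alpha_s^3$, up to logarithms.

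The Pauli principle forces the identical quarks into spin 1. Taking matrix elements of Eq.~(\ref{HZ}) in the spin-1/2 state $\Omega$ and the spin-3/2 state $\Omega^*$ gives
\begin{equation}
\mu_\Omega=\frac43\mu_Q-\frac13\mu_{Q'},\qquad
\mu_{\Omega^*}=2\mu_Q+\mu_{Q'},\qquad
\mu_{\Omega^*\to\Omega}=\frac{2\sqrt2}3(\mu_Q-\mu_{Q'}).\label{spin}
\end{equation}
The sign of the transition moment is a phase convention. The familiar quark-model combinations thus hold in QCD through NNLO, provided the quark moments are those of Eq.~(\ref{main}).

For three quarks of the same flavor the three $\delta\mu_i^{(1)}$ are equal, and the sum rule makes each of them zero. Also $\bm\Lambda=(e_Q/2m)\bm L$ annihilates $\psi$, so $\delta\mu_i^{(2)}=0$. No knowledge of the wave function is then needed:
\begin{equation}
\mu_{\Omega_{QQQ}}=\frac{3e_Q}{2\bar m}\Big[1-\tfrac23\,a-(4.247-0.578\,n_l)\,a^2+O(\alpha_s^3)\Big].\label{QQQ}
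\end{equation}

\section{Numerical Results and Discussion}\label{sec3}

\subsection{Input parameters and a test in charmonium}

We use $\bar m_c=1.273$~GeV and $\bar m_b=4.183$~GeV~\cite{PDG}. We take $\alpha_s(\bar m_c)=0.39$ and $\alpha_s(\bar m_b)=0.225$, which correspond to $\alpha_s(M_Z)\simeq0.118$. Equation~(\ref{hard}) with $n_l=3$ and $n_l=4$ gives
\begin{equation}
\frac{\bar m_c}{\hat m_c}=1-0.0828-0.0387,\qquad \frac{\bar m_b}{\hat m_b}=1-0.0477-0.0099,
\end{equation}
so that $\hat m_c=1.449$~GeV and $\hat m_b=4.439$~GeV. The charm loop in $\hat m_b$, treated here as massless, contributes $0.3\%$. In the binding terms a change of mass definition is of higher order. There we use $m_c=\hat m_c$ and round the ratio $\hat m_b/\hat m_c=3.06$ to $m_b/m_c=3$.

The value of $\hat m_c$ can be tested. Lattice calculations define a magnetic form factor $G_M$ of the $J/\psi$ by coupling a current of unit charge to the quark alone. The two constituents have equal masses, so Eq.~(\ref{sumrule}) removes the binding correction from the total moment. We predict
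\begin{equation}
G_M(0)=M_{J/\psi}/\hat m_c=2.14(9),\label{GM}
\end{equation}
where the error is the size of the two-loop term. The quenched lattice result is $2.10(3)$~\cite{Dudek}. Nothing has been fitted in this comparison.

The coupling $\gamma$ belongs to the scale $mv$, and its precise scale is not fixed at NNLO. We take it from the form factor $V$ of $J/\psi\to\eta_c\gamma$. In Coulombic charmonium $\av{\bm k^2}=m_c^2\gamma^2$, and Eq.~(\ref{two}) gives
\begin{equation}
V(0)=\frac{M_{J/\psi}+M_{\eta_c}}{2\hat m_c}\Big(1-\frac56\gamma^2\Big).
\end{equation}
The lattice value $V(0)\simeq1.865$~\cite{HPQCD} yields $\gamma^2=0.13$, or $\alpha_s=0.54$. The same coupling is appropriate for $ccb$ and $bbc$, because their charm quarks probe similar distances. In units of $m_c\gamma$, $\av{1/r}$ is $1$ in charmonium, while $\av{1/r_{13}}$ is $1.01$ in $ccb$ and $1.21$ in $bbc$, as the values of $U$ below show.

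\subsection{Results of potential NRQCD}

For the mixed-flavor baryons we evaluate the matrix elements variationally, with
\begin{equation}
\psi\propto\exp[-\beta(z\,r_{12}+r_{13}+r_{23})].\label{trial}
\end{equation}
Products of Coulomb factors of this kind have been found to give energies within a percent of those from more elaborate trial functions~\cite{AssiWagman,Assi26}. The integrals for $E$, $U$ and $T$ are rational functions of $z$ and are given in the Appendix. Table~\ref{tab1} lists the results.

\begin{table}[h]
\caption{\label{tab1}Variational results for $m_b/m_c=3$, with charges in units of the proton charge. The units are $m_c\gamma$ for $\beta$, $m_c\gamma^2$ for $E$, $U$ and $T$, $\gamma^2$ for $\Delta$, and $\gamma^2/m_c$ for the $\delta\mu$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
 & $z$ & $\beta$ & $E$ & $U$ & $T$ & $\Delta$ & $\delta\mu_1^{(1)}$ & $\delta\mu_3^{(1)}$ & $\delta\mu_1^{(2)}$ & $\delta\mu_3^{(2)}$\\
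\hline
$ccb$ & 0.56 & 0.787 & $-1.424$ & 1.007 & 0.264 & $0.195$ & $-0.098$ & $0.065$ & $-0.0002$ & $0.0003$\\
$bbc$ & 2.10 & 0.735 & $-2.098$ & 1.213 & 0.891 & $-0.226$ & $0.038$ & $-0.226$ & $0.0001$ & $-0.0004$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The value of $\Delta$ depends only weakly on the shape of $\psi$. Moving $z$ to $1/2$ for $ccb$ and to $2$ for $bbc$ changes it by $0.3\%$ and $3\%$, respectively. The second-order terms are below $0.5\%$ of the first-order ones. They come from a one-parameter estimate, but even a tenfold increase would shift the baryon moments by less than $0.001\,\mu_N$.

\begin{table}[h]
\caption{\label{tab2}Contributions to the magnetic moments, in units of $\mu_N$. The leading order uses the $\overline{\rm MS}$ masses. The totals are formed before rounding.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
State & Leading order & One loop & Two loops & Binding & Total\\
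\hline
$\Omega_{ccb}^+$ & $0.680$ & $-0.055$ & $-0.026$ & $-0.026$ & $0.573(36)$\\
$\Omega_{bbc}^0$ & $-0.263$ & $0.018$ & $0.007$ & $0.021$ & $-0.217(22)$\\
$\Omega_{ccb}^{*+}$ & $0.908$ & $-0.078$ & $-0.037$ & $-0.022$ & $0.771(43)$\\
$\Omega_{bbc}^{*0}$ & $0.342$ & $-0.034$ & $-0.018$ & $-0.025$ & $0.265(31)$\\
$\Omega_{ccb}^{*+}\to\Omega_{ccb}^+$ & $0.534$ & $-0.042$ & $-0.019$ & $-0.026$ & $0.448(32)$\\
$\Omega_{bbc}^{*0}\to\Omega_{bbc}^0$ & $-0.534$ & $0.042$ & $0.019$ & $0.042$ & $-0.432(46)$\\
$\Omega_{ccc}^{++}$ & $1.474$ & $-0.122$ & $-0.057$ & $0$ & $1.295(83)$\\
$\Omega_{bbb}^-$ & $-0.224$ & $0.011$ & $0.002$ & $0$ & $-0.211(5)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The moments are collected in Table~\ref{tab2}. For the spin-1/2 baryons they are
\begin{align}
\mu_{\Omega_{ccb}^+}&=(0.573\pm0.036)\,\mu_N,\\
\mu_{\Omega_{bbc}^0}&=(-0.217\pm0.022)\,\mu_N.
\end{align}
To estimate the truncation error we assign an uncertainty of $100\%$ to each of the two NNLO terms and add them in quadrature. For the binding term this covers the whole range $0<\gamma^2<0.26$, and it is far larger than the dependence on the trial function found above. The errors due to $\bar m$ and $\alpha_s(\bar m)$ are about $1\%$ or less.

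For $\Omega_{QQQ}$ the cancellation of the binding term need not persist at the next order. In the error we therefore replace that term by the first term of Eq.~(\ref{raw}) alone, whose relative size is $\frac5{14}\gamma^2$. For $\Omega_{bbb}$ this estimate uses $\alpha_s=0.35$.

\subsection{Comparison with literature}

\begin{table}[h]
\caption{\label{tab3}Comparison with other approaches, in units of $\mu_N$. The earlier values are quoted from the compilations in Refs.~\cite{MO,Yao}. A dash means that no value is quoted here.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Approach & $\Omega_{bbc}^0$ & $\Omega_{ccb}^+$ & $\Omega_{ccc}^{++}$ & $\Omega_{bbb}^-$\\
\hline
AL1 potential~\cite{SB} & $-0.193$ & $0.475$ & $1.023$ & $-0.180$\\
Hypercentral model~\cite{Patel} & $-0.203$ & $0.502$ & -- & --\\
Quark-diquark model~\cite{Thakkar} & $-0.223$ & $0.565$ & -- & --\\
Relativistic three-quark model~\cite{Faessler} & $-0.20$ & $0.53$ & -- & --\\
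Bag model~\cite{Bernotas} & $-0.205$ & $0.505$ & $1.138$ & $-0.194$\\
Extended bag model~\cite{Simonis} & $-0.187$ & $0.455$ & -- & --\\
Effective mass scheme~\cite{Dhir} & $-0.205$ & $0.508$ & -- & --\\
QDM~\cite{MO} & $-0.227$ & $0.581$ & -- & --\\
LCSR~\cite{MO} & $-0.19(6)$ & $0.61(21)$ & -- & --\\
Covariant Faddeev equation~\cite{Yao} & -- & -- & $1.26$ & $-0.207$\\
Lattice QCD~\cite{Can} & -- & -- & $0.676(5)$ & --\\
This work & $-0.217(22)$ & $0.573(36)$ & $1.295(83)$ & $-0.211(5)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab3} shows that our spin-1/2 moments lie inside the LCSR intervals, with errors smaller by factors of about six and three. The model predictions for $\Omega_{ccb}^+$ range from $0.455\,\mu_N$ to $0.581\,\mu_N$, and our result favors the upper end.

The values are close to those of the QDM, but the binding correction is different. References~\cite{MO,Cakir} and several other models include binding through the replacement $m_i\to m_i(1+\av{H}/M)$. In the weak-coupling limit $\av H=E<0$, so this rule increases every quark moment by the same fraction, also in $\Omega_{QQQ}$. In the same limit Eq.~(\ref{main}) gives relative changes of $-0.29\gamma^2$ for $c$ and $-1.17\gamma^2$ for $b$ in $ccb$. It gives $-0.68\gamma^2$ for both flavors in $bbc$, and zero in $\Omega_{QQQ}$. The effective mass rule therefore does not reproduce the leading binding correction of QCD.

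Both equal-flavor moments agree within our errors with the covariant Faddeev calculation~\cite{Yao}. The lattice value for $\Omega_{ccc}$~\cite{Can}, which is based on a single nonzero momentum transfer, is about half of ours. We have no explanation for this difference. It can be examined without reference to the quark mass, because Eqs.~(\ref{QQQ}) and (\ref{GM}) imply
\begin{equation}
\mu_{\Omega_{ccc}}=\frac{3e_c\,G_M(0)}{2M_{J/\psi}}\,\big[1+O(\alpha_s^3)\big].\label{relation}
\end{equation}
With the lattice form factor of Ref.~\cite{Dudek}, the right-hand side is $1.27\,\mu_N$.

\section{Concluding Remarks and Final Notes}\label{sec4}

We have derived the magnetic and transition moments of the ground-state triply-heavy baryons at NNLO in weakly coupled QCD. The first-order binding correction obeys the sum rule (\ref{sumrule}) and is fixed by a single number $\Delta$ for each flavor content. The second-order term, which is absent in two-body systems, is estimated to be negligible. For equal flavors both terms vanish.

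Equations~(\ref{sumrule}), (\ref{main}) and (\ref{QQQ}) involve no approximation to the three-body wave function. The numerical values need further input. For mixed flavors they use a variational wave function and a soft coupling taken from charmonium. More importantly, the physical charm quark does not satisfy $mv^2\gg\Lambda_{\rm QCD}$. Its treatment at weak coupling is an assumption, which the test in Eq.~(\ref{GM}) supports but does not prove. Nonperturbative corrections have not been calculated, and the quoted errors are estimates of missing orders and not bounds.

A lattice calculation of both sides of Eq.~(\ref{relation}) on the same ensembles would measure the neglected terms directly. It would also settle the disagreement over $\Omega_{ccc}$.

\subsection*{Appendix: The explicit expressions of the three-body integrals}

\emph{First-order term.} Introduce $u=r_{12}$, $\xi=(r_{13}+r_{23})/u\ge1$ and $\eta=(r_{23}-r_{13})/u\in[-1,1]$. The volume element is proportional to $u^5(\xi^2-\eta^2)\,du\,d\xi\,d\eta$. Set $y=1+z$ and $\mathcal N=y^2+3y+4$. In units with $2\beta=1$, the integrals with the function (\ref{trial}) reduce to
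\begin{equation}
\int_0^\infty du\int_1^\infty d\xi\;u^{n-1}(\xi-1)^ke^{-u(\xi+z)}=\frac{k!\,(n-k-2)!}{y^{\,n-k-1}}.\label{basic}
\end{equation}
After averaging over $\eta$, the norm is $4\mathcal N/y^5$, and
\begin{equation}
\av{\frac1{r_{12}}}=\beta w_{12},\quad w_{12}=\frac{y(y^2+2y+2)}{\mathcal N},\qquad
\av{\frac1{r_{13}}}=\beta w_{13},\quad w_{13}=\frac{2y(y+3)}{\mathcal N}.
\end{equation}
Integration by parts gives $\av{\bm k_i^2}=-\frac12\av{\nabla_i^2\ln\psi}$. Hence $\av{\bm k_1^2}=\beta^2(zw_{12}+w_{13})$ and $\av{\bm k_3^2}=2\beta^2w_{13}$, and
\begin{equation}
E=\beta^2\Big(\frac{zw_{12}+w_{13}}m+\frac{w_{13}}{m'}\Big)-\gamma\beta(w_{12}+2w_{13}),\qquad
U=\gamma\beta w_{13},\qquad T=\frac{\beta^2w_{13}}{m'}.
\end{equation}
Minimizing $E$ gives the first-order entries of Table~\ref{tab1}. For equal masses and $z=1$ one finds $E=-\frac{15}{14}m\gamma^2$ and $\av{\bm k_i^2}/2m^2=\frac5{14}\gamma^2$.

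\emph{Second-order term.} On rotationally invariant functions $\bm\Lambda$ acts as $\frac g2\bm\rho_3\times\bm k_3$. Write the perturbed wave function as $(1+iS)\psi$, with $S$ real and linear in $\bm B$. The equation $(H_0-E)\,iS\psi=\bm B\cdot\bm\Lambda\,\psi$ is the condition for the minimum of
\begin{equation}
J[S]=\sum_i\frac{\av{|\bm\nabla_iS|^2}}{2m_i}-\frac g2\,\bm B\cdot\av{\bm\rho_3\times\bm\nabla_3S}.
\end{equation}
Then $\delta\mu_i^{(2)}\bm B$ is the average of $\bm O_i$ with every $\bm k_j$ replaced by $\bm\nabla_jS$.

Let $\bm N=\bm r_{13}\times\bm r_{12}$ and $t=r_{23}-r_{13}$. For the function (\ref{trial}), the source is $\bm\rho_3\times\bm\nabla_3\ln\psi=-x_1\beta\,\bm Nt/(r_{13}r_{23})$. We choose a trial phase with the same symmetry, $S=C\,(\bm B\cdot\bm N)\,t$. The gradients of $\bm B\cdot\bm N$ with respect to $\bm r_1$, $\bm r_2$ and $\bm r_3$ are $\bm B\times\bm r_{23}$, $\bm B\times\bm r_{31}$ and $\bm B\times\bm r_{12}$. Averaging over orientations gives
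\begin{equation}
J=\frac{B^2}3\Big[C^2\Big(\frac{K_1}m+\frac{K_3}{m'}\Big)-C\,x_1g\beta I_0\Big],\qquad I_0=\av{\frac{N^2t^2}{r_{13}r_{23}}},
\end{equation}
where
\begin{equation}
K_1=\av{t^2(r_{13}^2+r_{23}^2)+N^2}-I_0,\qquad
K_3=\av{t^2r_{12}^2+N^2(1-\hat{\bm r}_{13}\cdot\hat{\bm r}_{23})}-I_0 .
\end{equation}

With $h=\xi^2-1$ we have $N^2=u^4h(1-\eta^2)/4$. Multiply the integrands of $I_0$, $K_1$ and $K_3$ by $(\xi^2-\eta^2)/u^4$ and average over $\eta$. The results are $\frac2{15}h$, $\frac13h^2+\frac13h+\frac2{21}$ and $\frac7{15}h+\frac2{15}$, respectively. By Eq.~(\ref{basic}) with $n=10$, the terms $1$, $h$ and $h^2$ integrate in the ratio $140:A_1:A_2$, where $A_1=35y+5y^2$ and $A_2=20y^2+10y^3+2y^4$. The minimum of $J$ is therefore at
\begin{equation}
C=\frac{x_1g\beta A_1}{5(A_1+A_2+40)/m+7(A_1+40)/m'}.
\end{equation}

The forces have no curl, so $\av{\bm f_{ij}\times\bm\nabla_kS}=-2\av{S\,\bm f_{ij}\times\bm\nabla_k\ln\psi}$. Using $\bm r_{12}\times\bm r_{13}=\bm r_{12}\times\bm r_{23}=\bm r_{13}\times\bm r_{23}=-\bm N$, we find
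\begin{equation}
\delta\mu_1^{(2)}=\frac{2\gamma C}3\Big[\frac{3I_1-I_2}{4m^2}+\frac{I_3}{2mm'}\Big],\qquad
\delta\mu_3^{(2)}=\frac{2\gamma C}3\Big[\frac{I_3}{2m'^2}-\frac{I_2}{mm'}\Big],\label{para}
\end{equation}
with
\begin{equation}
I_1=\beta\av{\frac{N^2t}{r_{12}^3r_{13}}}=\frac{y+4}{10\mathcal N},\qquad
I_2=z\beta\av{\frac{N^2t}{r_{13}^3r_{12}}},\qquad
I_3=\beta\av{\frac{N^2t}{r_{13}^3r_{23}}}.
\end{equation}

For $I_2$ and $I_3$ we use perimetric coordinates $r_{ij}=s_i+s_j$, with $s_i\ge0$. The volume element is proportional to $r_{12}r_{13}r_{23}\,d^3s$, and $N^2=4s_1s_2s_3(s_1+s_2+s_3)$. Put $s_1=\theta r_{13}$ and $\omega=y\theta+2(1-\theta)$. Integration over $s_2$ and $r_{13}$ leaves
\begin{align}
I_2&=\frac{48z}{\mathcal N}\int_0^1d\theta\,\theta(1-\theta)\Big[\frac2{\omega^2}+\frac{2(1-\theta)y}{\omega^3}+\frac{(1-3\theta+\theta^2)y^2}{\omega^4}-\frac{2\theta(1-\theta)y^3}{\omega^5}\Big],\\
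I_3&=\frac{48}{\mathcal N}\int_0^1d\theta\,\theta(1-\theta)\Big[\frac2{\omega^2}+\frac y{\omega^3}-\frac{\theta^2y^2}{\omega^4}-\frac{2\theta^2y^3}{\omega^5}\Big].
\end{align}
At $z=1$ permutation symmetry requires $I_2-I_3=I_1$, and the formulas give $\frac{12}{35}-\frac3{10}=\frac3{70}$, as they should.

For this small term it is enough to use the rounded values $z=1/2$ for $ccb$ and $z=2$ for $bbc$, with $\beta$ optimized at fixed $z$. In units of $m_c\gamma$ for $\beta$ and $C$, we obtain
\begin{align}
ccb:&\quad \beta=0.808,\quad C=-0.0066,\quad (I_1,I_2,I_3)=(0.051,\,0.283,\,0.517),\\
bbc:&\quad \beta=0.750,\quad C=0.0141,\quad (I_1,I_2,I_3)=(0.032,\,0.309,\,0.125).
\end{align}
Equation~(\ref{para}) then gives the last two columns of Table~\ref{tab1}.

\end{document}
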